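\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\renewcommand{\O}{\mathcal O}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

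\title{On holomorphic forms on derived equivalent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi\colon \D^b(X)\to\D^b(Y)$ be an equivalence between derived categories of smooth complex projective varieties. Conjecturally, the graded algebras $H^*(X,\O_X)$ and $H^*(Y,\O_Y)$ are isomorphic. We prove this in any dimension in two cases: when $\Phi$ sends at least one skyscraper sheaf to a sheaf, and when on one of the varieties all Hodge classes below the middle degree are polynomials in divisors. More generally, we show that $h^{0,q}(X)=h^{0,q}(Y)$ for all $q$ unless the Mukai vector of $\Phi(\O_x)$ is orthogonal to all products of divisors. In this remaining case the conjecture is left open.
\end{abstract}

\maketitle

\section{Introduction}

The derived category of a smooth projective variety remembers a good deal of its geometry: for example, the dimension, the canonical ring and the sums $\sum_p h^{p,p+i}$ of Hodge numbers, see~\cite{Hu}. It is an old question whether over $\C$ it remembers each Hodge number separately.

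We are concerned with the numbers $h^{0,q}$, which count holomorphic forms. Popa and Schnell~\cite{PS} proved that $h^{0,1}$ is a derived invariant. Abuaf~\cite{Ab} conjectured that so is the whole graded algebra $H^*(X,\O_X)$, and proved this in dimension at most four. Caucci and Pareschi~\cite{CP} showed that all $h^{0,q}$ are derived invariants for varieties of maximal Albanese dimension. For a recent approach through signatures see~\cite{Ab2}. In positive characteristic Hodge numbers are not derived invariants~\cite{AB}.

The closest result to ours is the following observation of Abuaf.

\begin{theorem}[see~\cite{Ab}]
\label{th_abuaf}
Let $\Phi\colon\D^b(X)\to\D^b(Y)$ be an equivalence. Suppose $\chi(M,\Phi(\O_x))\ne 0$ for a point $x\in X$ and a line bundle $M$ on $Y$. Then there is an embedding of graded algebras $H^*(X,\O_X)\subset H^*(Y,\O_Y)$.
\end{theorem}

Indeed, the object $G=\Phi^{-1}(M)$ has non-zero rank. Hence the trace splits the homomorphism $H^*(X,\O_X)\to\Ext^*(G,G)\cong H^*(Y,\O_Y)$.

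To get an isomorphism in this way, one needs the same condition for $\Phi^{-1}$. This is a drawback when one knows one of the varieties and wants to say something about all of its Fourier--Mukai partners. We show that a condition on one side is enough.

Denote by $A_Y\subset H^*(Y,\Q)$ the subalgebra generated by $1$ and by the classes of divisors. Denote by $v(E)=\ch(E)\sqrt{\td_Y}$ the Mukai vector of an object $E\in\D^b(Y)$. Consider the condition
\begin{equation}
\label{eq_star}
\int_Y v(\Phi(\O_x))\cdot a\ne 0\quad\text{for some } a\in A_Y.
\end{equation}
It does not depend on the point $x\in X$.

\begin{theorem}
\label{th_main}
Let $X$ and $Y$ be smooth connected complex projective varieties and $\Phi\colon\D^b(X)\to\D^b(Y)$ be an equivalence satisfying~\eqref{eq_star}. Then $h^{0,q}(X)=h^{0,q}(Y)$ for all $q$.
\end{theorem}

From this we deduce

\begin{theorem}
\label{th_unit}
Let $X$ and $Y$ be smooth connected complex projective varieties of dimension $n$ and $\Phi\colon\D^b(X)\to\D^b(Y)$ be an equivalence. Suppose one of the following holds:
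\begin{enumerate}
\item for some point $x\in X$ the object $\Phi(\O_x)$ is a shift of a sheaf;
\item on $X$ or on $Y$, all rational Hodge classes of cohomological degree less than $n$ are polynomials in classes of divisors.
\end{enumerate}
Then the graded algebras $H^*(X,\O_X)$ and $H^*(Y,\O_Y)$ are isomorphic.
\end{theorem}

Condition (2) puts no restriction on the functor or on the other variety. It is automatic for $n\le 4$.

The same method applies to the cohomology support loci
$$V^q(\omega_X)=\{P\in\Pic^0(X)\mid H^q(X,\omega_X\otimes P)\ne 0\}.$$
Let $V^q(\omega_X)_0$ be the union of irreducible components that contain the origin. Popa~\cite{Po} conjectured that it is a derived invariant; for known cases see~\cite{Lo,LP,CP}.

\begin{theorem}
\label{th_loci}
Under the assumptions of Theorem~\ref{th_main} or of Theorem~\ref{th_unit}, one has $V^q(\omega_X)_0\cong V^q(\omega_Y)_0$ for all $q$.
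\end{theorem}

We do not prove the conjectures of Abuaf and Popa in full. We cannot treat an equivalence $\Phi$ such that~\eqref{eq_star} fails both for $\Phi$ and for $\Phi^{-1}$.

The proof has three steps. First, suppose the canonical classes are numerically trivial. Then Bochner's principle allows us to describe holomorphic forms by the action of Hochschild cohomology on cohomology. This action was used for hyperk\"ahler varieties by Taelman~\cite{Ta} and Beckmann~\cite{Bk}. Second, we fibre open subsets of arbitrary $X$ and $Y$ over a common base, so that the fibres are derived equivalent and have numerically trivial canonical class. This step follows the study of supports of kernels by Kawamata~\cite{Ka} and Toda~\cite{To}. Toda uses the Iitaka fibration, and we use Campana's quotient in its place. Third, we pass from the fibres to the total spaces by theorems of Koll\'ar on direct images of canonical bundles, which play a similar role in~\cite{CP}.

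Here is the plan of the paper. Sections~\ref{section_fm} and~\ref{section_fibr} contain the known results that we use. Section~\ref{section_trivial} deals with varieties whose canonical class is numerically trivial. The common base is constructed in Section~\ref{section_base}. Theorems~\ref{th_main} and~\ref{th_unit} are proved in Section~\ref{section_main}, and Theorem~\ref{th_loci} in Section~\ref{section_loci}.

\section{Preliminaries on Fourier--Mukai equivalences}
\label{section_fm}

All varieties are defined over $\C$, and equivalences are exact and $\C$-linear. Our general reference is Huybrechts' book~\cite{Hu}.

Let $X,Y$ be smooth connected projective varieties and $p_X,p_Y$ be the projections of $X\times Y$. By Orlov's theorem, any equivalence $\Phi\colon\D^b(X)\to\D^b(Y)$ is given by a kernel $\EE\in\D^b(X\times Y)$. One has $\dim X=\dim Y=n$. The inverse functor has the kernel $\EE^{\vee}\otimes p_X^*\omega_X[n]$. The kernel $\EE$ also defines an equivalence in the opposite direction.

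\begin{proposition}[{see~\cite[Section 6.2]{Hu}}]
\label{prop_support}
Let $Z\subset X\times Y$ be the support of $\EE$.
\begin{enumerate}
\item The projections $Z\to X$ and $Z\to Y$ are surjective and have connected fibres.
\item Let $(\alpha,\beta)\colon C\to Z\subset X\times Y$ be a morphism from a smooth connected projective curve. Then $\deg\alpha^*\omega_X=\deg\beta^*\omega_Y$.
\end{enumerate}
\end{proposition}

The equivalence induces an isomorphism
$$\Phi^H\colon H^*(X,\Q)\to H^*(Y,\Q),\qquad w\mapsto p_{Y*}(v(\EE)\cdot p_X^*w),$$
and $\Phi^H(v(E))=v(\Phi(E))$. Since $v(\EE)$ is a sum of Hodge classes, any homogeneous component of $\Phi^H$ is a morphism of Hodge structures up to a Tate twist.

Put
$$HT^m(X)=\bigoplus_{i+j=m}H^j(X,\Lambda^iT_X).$$
These spaces act on $H^*(X,\C)=\bigoplus H^q(X,\Omega_X^p)$ by contraction, which we denote by $\contr$. An element of $H^j(X,\Lambda^iT_X)$ sends $H^{p,q}(X)$ to $H^{p-i,q+j}(X)$.

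\begin{theorem}[\cite{Cal,CRV,MS}]
\label{th_module}
There are isomorphisms $\Phi^{HT}\colon HT^m(X)\to HT^m(Y)$ such that
$$\Phi^H(\xi\contr w)=\Phi^{HT}(\xi)\contr\Phi^H(w)$$
for all $\xi\in HT^m(X)$ and $w\in H^*(X,\C)$.
\end{theorem}

Let us say which part is proved where. An equivalence respects the action of Hochschild cohomology on Hochschild homology~\cite{Cal}. The Hochschild--Kostant--Rosenberg isomorphisms, twisted by the square root of the Todd class, turn this action into contraction~\cite{CRV}. They turn the map induced by $\Phi$ on Hochschild homology into $\Phi^H$ by~\cite{MS}. See also~\cite{Ta}.

\section{Preliminaries on fibrations}
\label{section_fibr}

Let $Y$ be a smooth connected projective variety, $T$ a projective variety and $Z\subset T\times Y$ a closed subset whose fibres $Z_t\subset Y$ are connected. Call two points of $Y$ \emph{equivalent} if they coincide or can be joined by a connected chain of sets $Z_t$.

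\begin{theorem}[{Campana~\cite{Cam}, see also~\cite[Section IV.4]{Ko3}}]
\label{th_campana}
There exist a dense open subset $Y^0\subset Y$ and a proper surjective morphism $g\colon Y^0\to B^0$ such that every fibre of $g$ is an equivalence class in $Y$.
\end{theorem}

Next, let $\pi\colon W\to B$ be a surjective morphism of smooth connected projective varieties, of relative dimension $d$. Suppose $\pi$ is smooth over an open subset $B^0\subset B$ whose complement is a simple normal crossing divisor. Denote by $\mathbb H^m(W)$ the variation of Hodge structure $R^m\pi_*\Q|_{B^0}$, and by $\FF^{\bullet}$ its Hodge filtration.

\begin{theorem}[{Koll\'ar, \cite[Theorem 2.1]{Ko1}, \cite[Theorems 2.6 and 3.1]{Ko2}}]
\label{th_kollar}
\mbox{}
\begin{enumerate}
\item The sheaves $R^i\pi_*(\omega_W\otimes P)$ are torsion free for any torsion line bundle $P$ on $W$.
\item The sheaf $R^i\pi_*\omega_{W/B}$ is the upper canonical extension to $B$ of the bundle $\FF^d\mathbb H^{d+i}(W)$.
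\item One has $R\pi_*\omega_W\cong\bigoplus_i R^i\pi_*\omega_W[-i]$ in $\D^b(B)$.
\end{enumerate}
\end{theorem}

In (1), the case of a non-trivial $P$ follows from that of the trivial one by passing to a cyclic \'etale cover. About the upper canonical extension we only need to know that it is determined by the variation and commutes with direct sums of variations.

\begin{lemma}
\label{lemma_kollar}
Let $\pi\colon W\to B$ and $\pi'\colon W'\to B$ be two morphisms as above, with the same $d$ and $B^0$. Suppose that for $0\le i\le d$ there are morphisms of variations $\mu_i\colon\mathbb H^{d+i}(W)\to\mathbb H^{d+i}(W')$ which are isomorphisms on $\FF^d$. Then $R\pi_*\omega_W\cong R\pi'_*\omega_{W'}$.
\end{lemma}
\begin{proof}
Polarizable variations form a semisimple category. Hence
$$\mathbb H^{d+i}(W)\cong \mathbb V\oplus\mathbb K,\qquad \mathbb H^{d+i}(W')\cong \mathbb V\oplus\mathbb K',$$
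where $\mathbb V$, $\mathbb K$ and $\mathbb K'$ are the image, the kernel and the cokernel of $\mu_i$. By the assumption, $\FF^d\mathbb K=0$ and $\FF^d\mathbb K'=0$. Theorem~\ref{th_kollar}(2) gives $R^i\pi_*\omega_W\cong R^i\pi'_*\omega_{W'}$ for $0\le i\le d$. For $i>d$ both sheaves vanish by Theorem~\ref{th_kollar}(1). It remains to apply Theorem~\ref{th_kollar}(3).
\end{proof}

\section{Varieties with numerically trivial canonical class}
\label{section_trivial}

In this section $F$ and $F'$ are smooth connected projective varieties of dimension $d$ with numerically trivial canonical class. We write $\pt\in H^{d,d}$ for the class of a point.

\begin{lemma}
\label{lemma_bochner}
For any $m$, the map
$$H^0(F,\Lambda^mT_F)\to H^{d-m,d}(F),\qquad \theta\mapsto\theta\contr\pt,$$
is surjective.
\end{lemma}
\begin{proof}
By Yau's theorem, $F$ has a Ricci-flat K\"ahler metric. By Bochner's principle, holomorphic forms on $F$ are parallel, see~\cite{Be}. Let $\sigma$ be a non-zero holomorphic $m$-form. The metric turns $\bar\sigma$ into a parallel section $\theta$ of $\Lambda^mT_F$. This section is holomorphic, and $\sigma(\theta)$ is a non-zero constant.

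The endomorphism $\eta\mapsto\sigma\wedge(\theta\contr\eta)$ of the line bundle $\Omega^d_F$ is multiplication by $\pm\sigma(\theta)$. Therefore
$$\int_F\sigma\cdot(\theta\contr\pt)=\pm\sigma(\theta)\ne 0.$$
Thus no non-zero element of $H^{m,0}(F)$ is orthogonal to the image of our map. The lemma follows by Serre duality.
\end{proof}

\begin{proposition}
\label{prop_trivial}
Let $\Psi\colon\D^b(F)\to\D^b(F')$ be an equivalence with a kernel $\KK$ such that
$$\int_{F\times F'}v(\KK)\ne 0.$$
For $0\le m\le d$, let $\lambda_m\colon H^m(F,\Q)\to H^{2d-m}(F',\Q)$ be the homogeneous component of $\Psi^H$. Then $\lambda_m$ induces an isomorphism $H^{m,0}(F)\to H^{d,d-m}(F')$.
\end{proposition}
\begin{proof}
Put $w=\Psi^H(1)$ and write $w=\sum_p w_p$ with $w_p\in H^{p,p}(F')$. We have $w_d=c\cdot\pt$, where $c=\int v(\KK)\ne0$.

The only summand of $HT^m(F)$ which acts non-trivially on $1$ is $H^m(F,\O_F)$. Hence $HT^m(F)\contr 1=H^{0,m}(F)$. By Theorem~\ref{th_module},
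$$\Psi^H(H^{0,m}(F))=HT^m(F')\contr w.$$
In particular, the left-hand side contains $\theta\contr w$ for every $\theta\in H^0(F',\Lambda^mT_{F'})$. Note that $\theta\contr w_p$ lies in $H^{p-m,p}(F')$. So the component of $\theta\contr w$ of degree $2d-m$ is $c\cdot\theta\contr\pt$. By Lemma~\ref{lemma_bochner}, the map
\begin{equation}
\label{eq_onto}
\lambda_m\colon H^{0,m}(F)\to H^{d-m,d}(F')
\end{equation}
is surjective. It follows that $h^{0,m}(F)\ge h^{d-m,d}(F')=h^{0,m}(F')$.

The kernel $\KK$ also defines an equivalence $\D^b(F')\to\D^b(F)$, and the assumption on $\KK$ is symmetric. Thus the opposite inequality holds too, and~\eqref{eq_onto} is an isomorphism. Since $\lambda_m$ is defined over $\Q$, we conclude by complex conjugation.
\end{proof}

\section{A common base for derived equivalent varieties}
\label{section_base}

Let $\Phi\colon\D^b(X)\to\D^b(Y)$ be an arbitrary equivalence with a kernel $\EE$. Condition~\eqref{eq_star} is not used in this section.

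\begin{proposition}
\label{prop_base}
There exist dense open subsets $X^0\subset X$ and $Y^0\subset Y$, a smooth affine variety $B^0$, smooth projective morphisms
$$f\colon X^0\to B^0,\qquad g\colon Y^0\to B^0$$
with connected fibres $X_b$ and $Y_b$, and a perfect complex $\KK$ on $X^0\times_{B^0}Y^0$, such that:
\begin{enumerate}
\item the direct image of $\KK$ on $X^0\times Y^0$ is isomorphic to the restriction of $\EE$;
\item for any $b\in B^0$, the derived restriction $\KK_b$ of $\KK$ to $X_b\times Y_b$ is the kernel of an equivalence $\Phi_b\colon\D^b(X_b)\to\D^b(Y_b)$;
\item the canonical classes of $X_b$ and $Y_b$ are numerically trivial.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Z$ be the support of $\EE$. By Proposition~\ref{prop_support}(1), we can apply Theorem~\ref{th_campana} to the family of subsets $Z_x\subset Y$, $x\in X$. We get a proper morphism $g\colon Y^0\to B^0$ with connected fibres. After shrinking $B^0$, we may assume that $B^0=\Spec R$ is smooth and affine and that $g$ is smooth.

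Each $Z_x$ lies in one equivalence class, so it either lies in $Y^0$ or does not meet $Y^0$. Let $X^0$ be the set of those $x$ for which $Z_x\subset Y^0$. It is open, because its complement is the image of the closed set $Z\setminus p_Y^{-1}(Y^0)$. We have
$$Z\cap p_X^{-1}(X^0)=Z\cap p_Y^{-1}(Y^0);$$
denote this set by $Z^0$.

Let $\D_{\qc}$ denote the unbounded derived category of quasi-coherent sheaves, with its standard enhancement. The kernel $\EE$ defines an equivalence $\D_{\qc}(X)\to\D_{\qc}(Y)$, and the inverse kernel has the same support $Z$. Hence complexes supported on $X\setminus X^0$ correspond to complexes supported on $Y\setminus Y^0$. Passing to the quotient categories, we see that the restriction of $\EE$ defines an equivalence
$$\Phi^0\colon\D_{\qc}(X^0)\to\D_{\qc}(Y^0).$$

We claim that $\Phi^0$ is linear over $R$. It induces an isomorphism of Hochschild cohomology. In degree zero this is a ring isomorphism $\O(X^0)\cong\O(Y^0)=R$, which defines a morphism $f\colon X^0\to B^0$. Now $\D_{\qc}(X^0)$ has two $R$-linear structures: one comes from $f$, and the other is transported from $\D_{\qc}(Y^0)$. An $R$-linear structure is the same as a morphism of $E_2$-algebras from $R$ to the Hochschild cochain complex, see~\cite[Appendix D.1]{Lu}. Hochschild cohomology of a smooth variety vanishes in negative degrees. Hence the connective cover of this complex is the discrete ring $\O(X^0)$, and such a morphism is determined by the ring homomorphism $R\to\O(X^0)$. This homomorphism is the same for both structures, so the claim follows.

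By~\cite[Theorem 1.2]{BFN}, colimit preserving $R$-linear functors $\D_{\qc}(X^0)\to\D_{\qc}(Y^0)$ correspond to objects of $\D_{\qc}(X^0\times_{B^0}Y^0)$, and this correspondence is compatible with base change. The fibre product here is the usual one, since $g$ is flat. Let $\KK$ be the object corresponding to $\Phi^0$. Forgetting the $R$-linear structure amounts to taking the direct image on $X^0\times Y^0$. This gives~(1), and shows that $\KK$ has bounded coherent cohomology.

It follows from (1) that $fp_X=gp_Y$ on $Z^0$. The morphism $Z^0\to X^0$ is surjective, and $Z^0\to B^0$ is proper and surjective. Hence $f$ is proper and surjective. Its fibres are connected because $\O(X^0)=R$. Shrinking $B^0$ once more, we make $f$ smooth. Then $X^0\times_{B^0}Y^0$ is smooth and $\KK$ is perfect. The morphisms $f$ and $g$ are projective, since they are proper and their sources are quasi-projective. The base change of the $R$-linear equivalence $\Phi^0$ to a point $b$ is an equivalence with the kernel $\KK_b$. Restricting it to compact objects, we get~(2).

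It remains to prove (3). The normal bundles of the fibres are trivial. So we have to show that $\omega_X$ and $\omega_Y$ have degree zero on curves in the fibres. Let $C\subset Y_b$ be an irreducible curve, and fix a point $y_0\in Y_b$. For $r\ge1$, let $S_r$ be the projective scheme of tuples $(x_1,y_1,\ldots,x_r,y_r)$ such that
$$(x_j,y_{j-1})\in Z,\quad (x_j,y_j)\in Z\quad (1\le j\le r),\qquad y_r\in C.$$
Since $Y_b$ is an equivalence class, the images of the maps $y_r\colon S_r\to C$ cover $C$. These images are closed and $C$ is uncountable, so one of the maps is surjective. For this $r$, choose a smooth connected projective curve $\widetilde C$ with a morphism to $S_r$ such that $\widetilde C\to C$ is surjective. Consider $x_j$ and $y_j$ as morphisms from $\widetilde C$, the morphism $y_0$ being constant. By Proposition~\ref{prop_support}(2),
$$0=\deg y_0^*\omega_Y=\deg x_1^*\omega_X=\deg y_1^*\omega_Y=\ldots=\deg y_r^*\omega_Y.$$
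Therefore $\omega_Y$ has degree zero on $C$.

Finally, any irreducible curve in $X_b$ is dominated by a curve in $Z$, and the image of the latter in $Y$ lies in $Y_b$. Using Proposition~\ref{prop_support}(2) again, we get the statement for $X_b$.
\end{proof}

Choose a smooth projective compactification $B$ of $B^0$ with a simple normal crossing boundary. Choose smooth projective compactifications $\bar X\supset X^0$ and $\bar Y\supset Y^0$ such that $f$ and $g$ extend to morphisms
$$\bar f\colon\bar X\to B,\qquad \bar g\colon\bar Y\to B.$$
Since $f$ and $g$ are proper, the preimages of $B^0$ are $X^0$ and $Y^0$. Thus $\bar f$ and $\bar g$ are smooth over $B^0$. They have the same relative dimension, which we denote by $d$. We keep this notation for the rest of the paper.

\section{Comparison of holomorphic forms}
\label{section_main}

The main statement of this section is the following.

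\begin{theorem}
\label{th_direct}
Suppose $\Phi$ satisfies~\eqref{eq_star}. Then $R\bar f_*\omega_{\bar X}\cong R\bar g_*\omega_{\bar Y}$ in $\D^b(B)$.
\end{theorem}
\begin{proof}
The space $A_Y$ is spanned by Chern characters of line bundles. So there is a line bundle $M$ on $Y$ such that $\int_Y v(\Phi(\O_x))\ch(M)\ne0$. Take $b\in B^0$ and $x\in X_b$, and let $\iota\colon Y_b\to Y$ be the embedding. By Proposition~\ref{prop_base}(1), we have $\Phi(\O_x)\cong\iota_*\Phi_b(\O_x)$. The normal bundle of $Y_b$ is trivial, so the Grothendieck--Riemann--Roch theorem gives $v(\Phi(\O_x))=\iota_*\Phi_b^H(\pt)$. Hence
$$\int_{Y_b}\Phi_b^H(\pt)\ch(M)\ne0.$$

Let $L$ be an ample line bundle on $X$ and $h=c_1(L)$. Consider the polynomial
$$t\mapsto\int_{Y_b}\Phi_b^H(e^{th})\ch(M)=\int_{X_b\times Y_b}v\bigl(\KK_b\otimes(L^t\boxtimes M)\bigr).$$
Its coefficient of $t^d$ is non-zero, because $h^d|_{X_b}$ is a positive multiple of $\pt$. Choose an integer $t$ which is not a root and put $\KK'=\KK\otimes(L^t\boxtimes M)$. For every $b\in B^0$, the complex $\KK'_b$ is the kernel of an equivalence.

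The classes $v(\KK'_b)$ are restrictions of a single class on $X^0\times_{B^0}Y^0$. This class is the product of $\ch(\KK')$ and the square root of the Todd class of the relative tangent bundle. Two things follow. First, the number $\int v(\KK'_b)$ does not depend on $b$, so Proposition~\ref{prop_trivial} applies to every fibre. Second, the maps $\lambda_m$ from that proposition form morphisms of variations of Hodge structure
$$\lambda_m\colon\mathbb H^m(\bar X)\to\mathbb H^{2d-m}(\bar Y)(d-m).$$

For $0\le i\le d$, the hard Lefschetz theorem gives an isomorphism of variations
$$h^i\colon\mathbb H^{d-i}(\bar X)\to\mathbb H^{d+i}(\bar X)(i).$$
It sends $H^{d-i,0}(X_b)$ onto $H^{d,i}(X_b)$. The composition $\lambda_{d-i}\circ(h^i)^{-1}$ defines a morphism of variations
$$\mu_i\colon\mathbb H^{d+i}(\bar X)\to\mathbb H^{d+i}(\bar Y).$$
By Proposition~\ref{prop_trivial}, it induces an isomorphism $H^{d,i}(X_b)\to H^{d,i}(Y_b)$ for every $b$. These spaces are the fibres of $\FF^d$. Now the theorem follows from Lemma~\ref{lemma_kollar}.
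\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Taking hypercohomology in Theorem~\ref{th_direct}, we get isomorphisms $H^j(\bar X,\omega_{\bar X})\cong H^j(\bar Y,\omega_{\bar Y})$ for all $j$. By Serre duality, $h^{0,q}(\bar X)=h^{0,q}(\bar Y)$ for all $q$. These numbers are birational invariants of smooth projective varieties.
\end{proof}

To deduce Theorem~\ref{th_unit}, we have to check the numerical conditions.

\begin{lemma}
\label{lemma_conditions}
Suppose $n=\dim Y>0$ and one of the following holds:
\begin{enumerate}
\item for some $x\in X$ the object $\Phi(\O_x)$ is a shift of a sheaf;
\item all rational Hodge classes on $Y$ of degree less than $n$ lie in $A_Y$.
\end{enumerate}
Then $\Phi$ satisfies~\eqref{eq_star}, and $\chi(M,\Phi(\O_x))\ne0$ for some line bundle $M$ on $Y$.
\end{lemma}
\begin{proof}
Put $E=\Phi(\O_x)$. Let $w$ be either of the classes $\ch(E)\sqrt{\td_Y}$ and $\ch(E)\td_Y$. It suffices to show that $w$ is not orthogonal to $A_Y$. For the first class this is~\eqref{eq_star}. For the second one it gives the required line bundle by the Riemann--Roch theorem.

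In case (1), let $r$ be the dimension of the support of $E$. Up to a sign, the component of $w$ of degree $2(n-r)$ is the class of a non-zero effective cycle. Its product with the $r$-th power of an ample class is non-zero.

In case (2), let $h$ be an ample class on $Y$. By the hard Lefschetz theorem, Hodge classes of degree greater than $n$ also lie in $A_Y$. Assume that $w$ is orthogonal to $A_Y$. The intersection pairing on Hodge classes is non-degenerate, so all components of $w$ of degree other than $n$ vanish. Further, $hw$ is a Hodge class orthogonal to all Hodge classes of degree $n-2$. Hence $hw=0$. Note that $w\ne0$, because $v(E)=\Phi^H(\pt)\ne0$.

Thus $w$ is a non-zero primitive rational Hodge class of the middle degree. By the Hodge--Riemann relations, $\int_Y w^2\ne0$. On the other hand, $\ch(E)$ is the sum of $w$ and terms of higher degree. Therefore
$$\pm\int_Y w^2=\chi(E,E)=\chi(\O_x,\O_x)=0,$$
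a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_unit}]
We may assume that $n>0$. In case (2), we may also assume that the condition holds on $Y$, replacing $\Phi$ by $\Phi^{-1}$ if necessary. By Lemma~\ref{lemma_conditions} and Theorem~\ref{th_abuaf}, there is an embedding of graded algebras $H^*(X,\O_X)\subset H^*(Y,\O_Y)$. By Lemma~\ref{lemma_conditions} and Theorem~\ref{th_main}, these algebras have the same dimension.
\end{proof}

\begin{example}
Let $W$ be a smooth projective variety all of whose Hodge classes are polynomials in divisors. For instance, $W$ can be a product of elliptic curves and smooth projective toric varieties. Let $Y\subset W$ be a smooth connected complete intersection of ample divisors. By the Lefschetz hyperplane theorem, $Y$ satisfies condition (2) of Theorem~\ref{th_unit}.
\end{example}

\begin{example}
Let $Q\subset\mathbb P^4$ be a smooth quintic threefold with a free action of the group $G=\Z/5\Z$. Put $Y=(Q\times Q)/G$, where $G$ acts diagonally. The spaces $H^2(Y,\Q)$ and $H^4(Y,\Q)$ are spanned by monomials in the two hyperplane classes, so condition (2) holds.

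The group $G$ preserves the holomorphic $3$-form on $Q$, because $\chi(\O_{Q/G})=\chi(\O_Q)/5=0$. Hence $H^*(Y,\O_Y)$ is an exterior algebra on two generators of degree $3$. By Theorem~\ref{th_unit}, the same is true for every Fourier--Mukai partner $X$ of $Y$. Theorem~\ref{th_abuaf} alone gives only the bound $h^{0,3}(X)\le 2$.
\end{example}

\section{Cohomology support loci}
\label{section_loci}

The groups $\Pic^0$ and the loci $V^q$ are birational invariants of smooth projective varieties, so we work with $\bar X$ and $\bar Y$. The fibres of $\bar f$ and $\bar g$ are connected. Hence we can consider $\Pic^0(B)$ as a subgroup both in $\Pic^0(\bar X)$ and in $\Pic^0(\bar Y)$.

\begin{lemma}
\label{lemma_loci}
The loci $V^q(\omega_{\bar X})_0$ and $V^q(\omega_{\bar Y})_0$ lie in $\Pic^0(B)$.
\end{lemma}
\begin{proof}
We consider $\bar X$; the other case is the same. Fix a fibre $F=X_b$, $b\in B^0$. First we check that the set
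$$\Sigma=\{P\in\Pic^0(F)\mid H^*(F,\omega_F\otimes P)\ne0\}$$
is finite. By the Beauville--Bogomolov theorem~\cite{Be}, there is a finite \'etale cover $\rho\colon A\times S\to F$, where $A$ is an abelian variety and $S$ is simply connected with trivial canonical bundle. The bundle $\rho^*P$ is pulled back from $\Pic^0(A)$, so it has no cohomology unless it is trivial. The space $H^*(F,\omega_F\otimes P)$ is a direct summand of $H^*(A\times S,\rho^*P)$. Thus $\Sigma$ lies in the kernel of $\rho^*$, which is finite.

Let $T$ be an irreducible component of $V^q(\omega_{\bar X})$ containing the origin. By a theorem of Green and Lazarsfeld~\cite{GL}, it is an abelian subvariety. Let $P\in T$ be a torsion point. One of the sheaves $R^i\bar f_*(\omega_{\bar X}\otimes P)$ is non-zero. By Theorem~\ref{th_kollar}(1), it has positive rank. By semicontinuity, $P|_F\in\Sigma$. Since torsion points are dense in $T$, the homomorphism $T\to\Pic^0(F)$ has finite image. Hence it is trivial.

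It remains to note that $\Pic^0(B)$ is the identity component of the kernel of $\Pic^0(\bar X)\to\Pic^0(F)$. Indeed, the tangent space of this kernel is conjugate to the space of holomorphic $1$-forms on $\bar X$ whose restriction to $F$ is zero. Such a form restricts to zero on all fibres over $B^0$, because its cohomology class on the fibres is locally constant. So over $B^0$ it is the pull-back of a $1$-form on $B^0$. The latter form extends to $B$: it is a multiple of the trace of a holomorphic form on a resolution of a multisection of $\bar f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_loci}]
We may assume that $n>0$. By Lemma~\ref{lemma_conditions}, after exchanging $X$ and $Y$ if necessary, we may assume that~\eqref{eq_star} holds. For $P\in\Pic^0(B)$, Theorem~\ref{th_direct} and the projection formula give
$$H^q(\bar X,\omega_{\bar X}\otimes\bar f^*P)\cong H^q(\bar Y,\omega_{\bar Y}\otimes\bar g^*P).$$
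Thus $V^q(\omega_{\bar X})$ and $V^q(\omega_{\bar Y})$ have the same intersection with $\Pic^0(B)$. By Lemma~\ref{lemma_loci}, each of $V^q(\omega_{\bar X})_0$ and $V^q(\omega_{\bar Y})_0$ is the union of those components of this intersection which contain the origin.
\end{proof}

\end{document}
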